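\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\FT}{\widehat}
\newcommand{\D}{{\mathcal D}}
\renewcommand{\SS}{{\mathcal S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof on spectral Cantor measures]
{A Short Proof of the {\L}aba--Wang Theorem on Spectral Cantor Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\L}aba and Wang proved that a compatible pair of integer digit sets generates a spectral
measure on the line, and determined when the canonical set of frequencies is a spectrum.
We give a short, self-contained proof of both results. It consists of two applications of
Parseval's identity in a finite-dimensional space, and uses no transfer operator.
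\end{abstract}

\maketitle

\section{Introduction}

Write $e(t)=e^{2\pi it}$. A set $\Lambda\subset\R$ is a {\em spectrum} for a probability
measure $\mu$ on $\R$ if the functions $e(\lambda t)$, $\lambda\in\Lambda$, form an
orthonormal basis of $L^2(\mu)$, and $\mu$ is {\em spectral} if it has a spectrum.
Jorgensen and Pedersen \cite{JoPe98} discovered that a Cantor measure can be spectral.
This note concerns the basic sufficient condition for that to happen.

Fix an integer $N$ with $|N|>1$ and a set $\D$ of $q$ integers. Let $\mu=\mu_{N,\D}$ be the
unique probability measure such that
\begin{equation}\label{1.1}
   \mu=\frac1q\sum_{d\in\D}\mu\circ\phi_d^{-1},\qquad \phi_d(x)=\frac{x+d}{N},
\end{equation}
and put
$$
   \FT\mu(\xi)=\int e(-\xi t)\,d\mu(t),\qquad m(\xi)=\frac1q\sum_{d\in\D}e(-d\xi).
$$
Given a second set $\SS$ of $q$ integers, one calls $(\frac1N\D,\SS)$ a {\em compatible pair}
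if the matrix $q^{-1/2}[e(ds/N)]_{d\in\D,\,s\in\SS}$ is unitary, that is, if
\begin{equation}\label{1.2}
   m\bigl((s-s')/N\bigr)=0\quad\mbox{for all distinct } s,s'\in\SS .
\end{equation}
{\em Throughout the paper $(\frac1N\D,\SS)$ is a compatible pair and $0\in\SS$.}
The natural candidate for a spectrum is
$$
   \Lambda=\Lambda(N,\SS):=\bigcup_{n\ge1}\Lambda_n,\qquad
   \Lambda_n:=\SS+N\SS+\cdots+N^{n-1}\SS .
$$
Strichartz \cite{Str00} confirmed this under an additional hypothesis.

\begin{theo}[Strichartz]\label{theo-1.1}
If $\FT\mu$ has no zero in the set $\{\sum_{j\ge1}s_jN^{-j}: s_j\in\SS\}$, then $\Lambda$ is a
spectrum for $\mu$.
\end{theo}

{\L}aba and Wang \cite{LaWa02} showed that $\mu$ is spectral wherever the zeros lie, and found
the exact condition for $\Lambda$ to be a spectrum. These are the two results we reprove.

\begin{theo}[{\L}aba and Wang]\label{theo-1.2}
The measure $\mu_{N,\D}$ is spectral. If in addition $\gcd(\D-\D)=1$ and
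$\SS\subseteq[2-|N|,|N|-2]$, then $\Lambda(N,\SS)$ is a spectrum for it.
\end{theo}

\begin{theo}[{\L}aba and Wang]\label{theo-1.3}
Let $\gcd(\D-\D)=1$. Then $\Lambda(N,\SS)$ fails to be a spectrum for $\mu_{N,\D}$ if and only
if, for some $p\ge1$, there are nonzero integers $\eta_0,\dots,\eta_p$ and digits
$s_0,\dots,s_{p-1}\in\SS$ with
\begin{equation}\label{1.3}
   \eta_p=\eta_0,\qquad \eta_{j+1}=(\eta_j+s_j)/N\quad(0\le j<p).
\end{equation}
\end{theo}

Both follow by elementary arithmetic from a statement about the integers whose $N$-adic
expansion, finite or not, can be written with digits in $\SS$:
$$
   \Gamma=\Gamma(N,\SS):=\bigcap_{n\ge1}\Gamma_n,\qquad \Gamma_n:=\Lambda_n+N^n\Z .
$$

\begin{theo}\label{theo-1.4}
If $\gcd(\D-\D)=1$, then $\Gamma(N,\SS)$ is a spectrum for $\mu_{N,\D}$.
\end{theo}

This is the spectrum of Dutkay and Jorgensen \cite{DuJo06}, who describe it by means of cycles.
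So the theorems are known, and our contribution is the proof.

The earlier proofs follow two routes. The first starts from the criterion
$\sum_\lambda|\FT\mu(\xi+\lambda)|^2\equiv1$ of \cite{JoPe98} and studies this sum as a fixed
point of the Ruelle transfer operator. In \cite{LaWa02} its minimum points are followed until
they form a cycle. Variants use measures on path space \cite{DuJo06} or representations of the
Cuntz algebra \cite{DPS14}. Recently An, Fu and Jiang \cite{AFJ26} carried this route over to
product-form digit sets, and showed there that completeness can be tested on exponentials alone.
The second route is due to Dutkay, Haussermann and Lai \cite{DHL19}; see also \cite[\S2]{DLW16}.
They prove that the pieces of $\mu$ do not overlap and that $\FT\mu$ vanishes on no coset of $\Z$.
They then alter the frequencies block by block to get a lower frame bound on step functions.
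This gives the first assertion of Theorem \ref{theo-1.2}, but does not identify $\Lambda$ as a
spectrum.

We borrow two ideas from this work. The lower bound on step functions comes from \cite{DHL19}.
The use of a finite set to limit the branching of the points $N^{-n}(\xi+\lambda)$ comes from
\cite{LaWa02} and \cite[Theorem 5.4]{DHL19}, and has its roots in \cite{GrHa94}.
Three changes shorten the argument.
\begin{itemize}
\item A two-sided bound on one largest Fourier coefficient replaces the analysis of orbits and
cycles. It shows that no exponential is orthogonal to all those with frequencies in $\Gamma$.
\item The identity $\Gamma=\Lambda_n+N^n\Gamma$ turns this fact directly into a lower frame bound
for $\Gamma$ itself. No frequencies have to be altered, and no minimum principle is needed.
\item We work on the space of digit sequences, where overlaps do not arise.
\end{itemize}

The proofs are in \S2 and use none of the results quoted above. Examples and a question
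follow in \S3.

\section{Proofs of Theorems}

Let $\Omega$ be the space of sequences $(d_1,d_2,\dots)$ in $\D$, with the digits independent and
uniformly distributed. Inner products are taken in $L^2(\Omega)$. The functions of
$d_1,\dots,d_n$ form a subspace $V_n$ of dimension $q^n$, and $\bigcup_nV_n$ is dense. Set
$$
   X=\sum_{j=1}^\infty d_jN^{-j},\qquad X_n=\sum_{j=1}^n d_jN^{-j},\qquad
   m_n(\xi)=\ip{1}{e(\xi X_n)}=\prod_{j=1}^n m(N^{-j}\xi).
$$
Then $X=X_n+N^{-n}Y$, where $Y$ is a copy of $X$ independent of $d_1,\dots,d_n$. The case $n=1$
shows that the distribution of $X$ satisfies (\ref{1.1}), so it is $\mu$. Since $N^nX_n$ is an
integer, $m_n$ has period $N^n$, and independence gives
\begin{equation}\label{2.1}
   \ip{f}{e((\xi+N^nk)X)}=\ip{f}{e(\xi X_n)}\;\FT\mu(N^{-n}\xi+k)
\end{equation}
for $f\in V_n$, $\xi\in\R$ and $k\in\Z$. For $f=1$ this reads
\begin{equation}\label{2.2}
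   \FT\mu(\xi+N^nk)=m_n(\xi)\,\FT\mu(N^{-n}\xi+k).
\end{equation}
Put $r=\max_{s\in\SS}|s|$, so that $N^{-n}\Lambda_n\subseteq[-r,r]$. The first lemma collects
standard facts.

\begin{lem}\label{lem-2.1}
For every $n\ge1$:
\begin{itemize}
\item[\rm (a)] The functions $e(\lambda X_n)$, $\lambda\in\Lambda_n$, form an orthonormal basis
of $V_n$, and the elements of $\Lambda_n$ are incongruent modulo $N^n$.
\item[\rm (b)] $\Gamma_{n+1}\subseteq\Gamma_n$ and $\Lambda_n\subseteq\Gamma=\Lambda_n+N^n\Gamma$.
\item[\rm (c)] The functions $e(\gamma X)$, $\gamma\in\Gamma$, are orthonormal.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\lambda=\sum_{i<n}s_iN^i$ and $\lambda'=\sum_{i<n}s_i'N^i$ have digits that first differ
at $i=j$. Then $N^{-j-1}(\lambda-\lambda')\in(s_j-s_j')/N+\Z$, so $m_n(\lambda-\lambda')=0$ by
(\ref{1.2}). Thus the $q^n$ digit strings give $q^n$ orthonormal functions in $V_n$. The second
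claim holds because $e(\lambda X_n)$ depends only on $\lambda$ modulo $N^n$.

(b) The first inclusion is clear. We have $\Gamma_{n+1}=\SS+N\Gamma_n$, and the elements of
$\SS=\Lambda_1$ are incongruent modulo $N$. Intersecting over $n$ therefore gives
$\Gamma=\SS+N\Gamma$. Iterate this, and note that $0\in\Gamma$.

(c) Given $\gamma\ne\gamma'$, choose $n$ with $|N|^n>|\gamma-\gamma'|$. Then
$\gamma-\gamma'=\lambda-\lambda'+N^nk$ with distinct $\lambda,\lambda'\in\Lambda_n$ and $k\in\Z$.
So $\FT\mu(\gamma-\gamma')=0$ by (\ref{2.2}) and (a).
\end{proof}

\begin{lem}\label{lem-2.2}
Let $\gcd(\D-\D)=1$. For every $\xi\in\R$ there is a $\gamma\in\Gamma$ with
$\FT\mu(\xi+\gamma)\ne0$.
\end{lem}

\begin{proof}
Suppose that $\FT\mu$ vanishes on $\xi+\Gamma$. Let $Z$ be the set of non-integer zeros $x$ of
$\FT\mu$ with $|x|\le|\xi|+r$. It is finite, because $\FT\mu$ is real analytic and $\FT\mu(0)=1$.
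If $|m(x)|=1$, then $(d-d')x\in\Z$ for all $d,d'\in\D$, and so $x\in\Z$. Hence $|m|\le\theta$ on
$Z$ for some $\theta\in(0,1)$.

As $\FT\mu(0)=1$, we have $-\xi\notin\Gamma$, and so $-\xi\notin\Gamma_n$ for all large $n$.
For such $n$, none of the points $x_\lambda=N^{-n}(\xi+\lambda)$, $\lambda\in\Lambda_n$, is an
integer. By (\ref{2.2}), $m_n(\xi+\lambda)\FT\mu(x_\lambda)=\FT\mu(\xi+\lambda)=0$. Therefore
\begin{equation}\label{2.3}
   x_\lambda\in Z\quad\mbox{whenever}\quad m_n(\xi+\lambda)\ne0 .
\end{equation}

Let $a_n=\max_{\lambda\in\Lambda_n}|m_n(\xi+\lambda)|$. Parseval's identity for
$e(-\xi X_n)\in V_n$ says that $\sum_{\lambda\in\Lambda_n}|m_n(\xi+\lambda)|^2=1$. The $x_\lambda$
are distinct, so by (\ref{2.3}) at most $|Z|$ terms are nonzero. On the other hand,
$m_n(\xi+\lambda)=m_{n-1}(\xi+\lambda')\,m(x_\lambda)$, where $\lambda'\in\Lambda_{n-1}$ is
$\lambda$ without its top digit, and by (\ref{2.3}) the last factor has modulus at most $\theta$
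whenever the product is nonzero. Thus for all large $n$,
$$
   1\le |Z|\,a_n^2\qquad\mbox{and}\qquad a_n\le\theta a_{n-1}.
$$
The second inequality forces $a_n\to0$, which contradicts the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-1.4}]
The function $Q(x)=\sum_{\gamma\in\Gamma}|\FT\mu(x+\gamma)|^2$ is positive by Lemma
\ref{lem-2.2}. Being a sum of nonnegative continuous functions, it is lower semicontinuous.
Hence $Q\ge c>0$ on $[-r,r]$.

Let $P$ be the orthogonal projection of $L^2(\Omega)$ onto the closed span of the orthonormal
functions $e(\gamma X)$, $\gamma\in\Gamma$. By Lemma \ref{lem-2.1}, the sums $\lambda+N^n\gamma$
with $\lambda\in\Lambda_n$ and $\gamma\in\Gamma$ run through $\Gamma$ exactly once. So for
$f\in V_n$, (\ref{2.1}) and Parseval's identity in $V_n$ give
\begin{align*}
   \|Pf\|^2&=\sum_{\lambda\in\Lambda_n}\sum_{\gamma\in\Gamma}
                 |\ip{f}{e((\lambda+N^n\gamma)X)}|^2\\
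           &=\sum_{\lambda\in\Lambda_n}|\ip{f}{e(\lambda X_n)}|^2\,Q(N^{-n}\lambda)
           \ \ge\ c\,\|f\|^2 .
\end{align*}
By density this bound holds for all $f\in L^2(\Omega)$, so $P$ is the identity. Finally,
$h\mapsto h(X)$ embeds $L^2(\mu)$ isometrically in $L^2(\Omega)$ and sends $e(\gamma t)$ to
$e(\gamma X)$. Hence the $e(\gamma t)$ are orthonormal and complete in $L^2(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-1.3}]
Since $\Lambda\subseteq\Gamma$ and $\Gamma$ is a spectrum, $\Lambda$ is a spectrum if and only if
$\Lambda=\Gamma$. By Lemma \ref{lem-2.1}, an integer $k_0$ lies in $\Gamma$ if and only if the
recursion
$$
   k_j=s_j+Nk_{j+1},\qquad s_j\in\SS,\quad k_{j+1}\in\Z,
$$
can be continued forever. The sequence $(k_j)$ is then unique, so $k_0\in\Lambda$ if and only if
some $k_j$ is $0$. It is also bounded, because $|k_{j+1}|\le(|k_j|+r)/2$. If
$k_0\in\Gamma\setminus\Lambda$, then $k_i=k_{i+p}$ for some $i\ge0$ and $p\ge1$, and the nonzero
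integers $\eta_j=-k_{i+j}$ satisfy (\ref{1.3}). Conversely, extend a solution of (\ref{1.3}) in
nonzero integers periodically. Then $k_j=-\eta_j$ solves the recursion and never vanishes, so
$k_0\in\Gamma\setminus\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-1.2}]
If $q=1$, then $\mu$ is a point mass, with spectrum $\{0\}$. Otherwise write $\D=b+g\D'$ with
$b\in\D$ and $g=\gcd(\D-\D)$. Then $\gcd(\D'-\D')=1$, and $(\frac1N\D',g\SS)$ is a compatible pair
by (\ref{1.2}). The measure $\mu_{N,\D}$ is the image of $\mu_{N,\D'}$ under
$t\mapsto gt+b/(N-1)$. By Theorem \ref{theo-1.4} it has the spectrum $g^{-1}\Gamma(N,g\SS)$.

For the second assertion, suppose that nonzero integers $\eta_j$ satisfy (\ref{1.3}), and let
$M=\max_j|\eta_j|\ge1$. Then $|N|M\le M+r\le M+|N|-2$, which gives $M<1$. So no such integers
exist, and Theorem \ref{theo-1.3} applies.
\end{proof}

\section{Examples and Open Questions}

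\begin{exam}
Take $N=4$, $\D=\{0,1\}$ and $\SS=\{0,6\}$. A solution of (\ref{1.3}) must lie in $[0,2]$, and the
only one in nonzero integers is the constant $\eta_j=2$. So $\Lambda$ is not a spectrum. The
frequencies it lacks are those whose expansion ends in $6,6,6,\dots$, and
$\Gamma=\bigcup_n(\Lambda_n+4^n\{0,-2\})$.
\end{exam}

\begin{exam}
If $\D$ and $\SS$ are complete residue systems modulo $N$, then $\Gamma=\Z$. Hence $\Z$ is a
spectrum whenever $\gcd(\D-\D)=1$, which is the Fourier form of the one-dimensional tiling theorem
of Gr\"ochenig and Haas \cite{GrHa94}. For $N=4$, $\D=\{0,1,6,7\}$ and $\SS=\{-1,0,1,2\}$ we have
$m(1/12)=0$, so $\FT\mu$ vanishes at $1/3=\sum_{j\ge1}4^{-j}$. Theorem \ref{theo-1.1} does not
apply, and the terms of $Q$ with $\gamma\ne0$ are needed to keep $Q$ positive.
\end{exam}

The one essential use of dimension one in \S2 is the finiteness of $Z$ in Lemma \ref{lem-2.2}.
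In the plane there are compatible pairs whose measure has no spectrum in $\Z^2$, even though the
digits lie in no smaller invariant lattice \cite[\S2]{DLW16}. Such measures are still spectral
\cite{DHL19}, but the proof there requires a structure theorem for invariant sets. Can the bound
on $a_n$ be adapted, with the components of the zero set of $\FT\mu$ in place of the points of
$Z$, to give a short proof in every dimension?

\end{document}
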